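# Spectral rigidity and the cost of simulating complex quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that rigid level statistics, if it survives exponentially weak noise in the energies of the Fock states, flattens the Schmidt coefficients generated at late times from a typical Fock state. The bond dimension needed by t-DMRG then has the largest possible exponent. For a tilted Bose-Hubbard chain of $m$ sites at unit filling it is $2^{m+o(m)}$. The proof rests on an inequality, valid for any Hamiltonian, that bounds the spread of the eigenstates in terms of the level number variance.

---

A quantum system may be called complex for two different reasons. Its energy levels may fluctuate like those of a random matrix, or its state may resist every attempt at compression. The first property concerns eigenvalues alone, while the second concerns eigenvectors and the division of the system into parts. It is not obvious why one should constrain the other.

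In one dimension, the standard compression is the Matrix Product State (MPS) ansatz behind the time-dependent Density Matrix Renormalization Group (t-DMRG) [1]. Numerical work has tied the efficiency of this method to integrability [2] and to level statistics [3]. For eight particles in a tilted Bose-Hubbard chain, Venzl, Daley, Mintert and Buchleitner [3] found that the dynamically generated Schmidt distribution broadens just where Wigner-Dyson statistics sets in. They inferred that a chaotic spectrum leaves essentially no room for basis truncation.

The general rigorous results available so far do not distinguish the two kinds of spectra. Huang [4] proved that non-degenerate gaps imply a late-time volume law for Haar-random product states. For qubits his coefficient is $1/2$ for short blocks, against the maximum $\ln 2$, and a localized chain attains it. Lee, Pilatowsky-Cameo and Choi [5] obtained exponential circuit complexity, and a volume law with some positive coefficient, for generic local Hamiltonians and random product states. An exact link between level statistics and entanglement is known for a special non-demolition coupling [6]. The idea that the response of levels to perturbations reveals the extent of eigenstates goes back to Edwards and Thouless [7]. It underlies approximate or conjectured relations for disordered conductors and critical ensembles [8,9], and agrees with numerics for interacting bosons [10].

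Here we ask whether eigenvalue fluctuations alone can force *maximal* entanglement. We show that they do, provided that their smallness is stable under weak noise, and that some such proviso is necessary.

We consider $n$ bosons on an open chain of $m$ sites,

$$
H_0=-\frac J2\sum_{l=1}^{m-1}(\hat a_{l+1}^\dagger \hat a_l+\text{h.c.})+\frac U2\sum_{l=1}^m\hat n_l(\hat n_l-1)+F\sum_{l=1}^m l\,\hat n_l ,\tag{1}
$$

with $J=1$ and fixed $U,F$. There are $D=\binom{n+m-1}{n}$ Fock states $|z\rangle$. We cut the chain into parts $A$ and $B$, and order the Schmidt coefficients of a state as $\lambda_1\ge\lambda_2\ge\dots$. The retained weight

$$
f_\chi=\sum_{\alpha\le\chi}\lambda_\alpha^2 \tag{2}
$$

is the largest fidelity with any state of Schmidt rank at most $\chi$. It therefore bounds the fidelity of every MPS of bond dimension $\chi$.

Level fluctuations refer to an ensemble, which we take to be

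$$
H=H_0+h,\qquad h=\sum_z h_z|z\rangle\langle z| , \tag{3}
$$

with independent centred Gaussians $h_z$ of variances $\sigma_z^2\le\sigma^2$. Let $\mathcal N(x)$ count the levels of $H$ at or below $x$. For an energy window $I$ of length $W$, let $I^+$ be the concentric closed interval of length $5W$. For $V\ge1$, we call $I$ *$V$-rigid* if

$$
\operatorname{Var}[\mathcal N(x)-\mathcal N(y)]\le V\qquad\text{for all }x,y\in I^+ . \tag{4}
$$

For $M$ levels, Wigner-Dyson statistics gives a variance of order $\ln M$ [11], whereas Poisson statistics gives order $M$. We say that a spectrum has *non-degenerate gaps* if $E_k+E_l=E_{k'}+E_{l'}$ implies $\{k,l\}=\{k',l'\}$.

**Theorem 1.** *Let $m\to\infty$ with $n/m\to\varrho>0$ and $|A|/m\to a\in(0,1/2]$. Put $\sigma=D^{-1/2}$, and let $V\le D^{\gamma+o(1)}$ with $\gamma\ge0$. Divide the energy axis into windows of a common length $W$, with $D^{-o(1)}\le W\le1$. Assume one of the following.*

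*(i) The dynamics is generated by $H$, with all $\sigma_z=\sigma$. On average, all but $o(D)$ of its levels lie in $V$-rigid windows.*

*(ii) The dynamics is generated by the clean Hamiltonian $H_0$, which has non-degenerate gaps. All but $o(D)$ of its levels lie in windows that are $V$-rigid for every choice of $\sigma_z\le\sigma$.*

*Then, for every $\delta>0$,*

$$
\langle f_\chi\rangle\to0\ \ \text{for }\chi\le D^{a-2\gamma-\delta},\qquad
\langle f_\chi\rangle\to1\ \ \text{for }\chi\ge D^{a+\delta}. \tag{5}
$$

*The brackets average over the initial Fock state, over all times $t\ge0$, and in case (i) over the noise.*

The noise is exponentially weak, since $\|h\|=O(\sqrt{\ln D/D})$ with high probability. In case (i), the only hypothesis is a bound on a two-level statistic.

Wigner-Dyson rigidity, and indeed any subexponential $V$, corresponds to $\gamma=0$. The two thresholds in (5) then meet, and

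$$
\lambda_\alpha^2=D^{-a+o(1)}\ \text{ for all but a vanishing part of the Schmidt weight.} \tag{6}
$$

To see this, note that at most $D^{a-\delta}$ of the $\lambda_\alpha^2$ exceed $D^{-a+\delta}$. Those below $D^{-a-2\delta}$ sum to at most $D^{-\delta}+1-f_\chi$, with $\chi=\lceil D^{a+\delta}\rceil$. The von Neumann entropy is thus typically $a\log_2D+o(m)$. At unit filling $D=4^{m+o(m)}$, so the central cut requires $\chi=2^{m+o(m)}$.

The theorem also turns successful simulation into spectral information. Suppose that a subexponential $\chi$ keeps a finite weight at the central cut, for the dynamics of case (i). Then, for every $\gamma<1/4$, a finite fraction of the levels lies in windows that are not $D^\gamma$-rigid.

We first reduce Theorem 1 to a statement about eigenstates. Let $E_k$ and $|k\rangle$ be the levels and eigenstates of the generator, and put $p_k(z)=|\langle z|k\rangle|^2$. The quantity

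$$
\tau_I(R)=\sum_{k:\,E_k\in I}\ \sum_{z:\,p_k(z)>1/R}p_k(z) \tag{7}
$$

is small when the eigenstates in $I$ spread over at least $R$ Fock states. It is nondecreasing in $R$. We write $\tau(R)$ when $I$ is the whole axis.

Let $\mathcal A_q$ and $\mathcal B_q$ be the $q$-particle spaces of the two parts. For a set $Q$ of particle numbers, let $\Pi$ project on $\bigoplus_{q\in Q}\mathcal A_q\otimes\mathcal B_{n-q}$. Put $D_Q=\operatorname{tr}(1-\Pi)$, and let $d_Q$ be the largest of $\dim\mathcal A_q$ and $\dim\mathcal B_{n-q}$ over $q\in Q$. An overbar denotes the infinite time average.

**Lemma.** *If the gaps are non-degenerate, the states $\psi_z(t)$ evolved from $|z\rangle$ satisfy*

$$
\frac1D\sum_z\overline{f_\chi(\psi_z)^{1/2}}\le\Big(\frac{\tau(R)}D\Big)^{1/2}+\Big(\frac{D_Q}D\Big)^{1/2}+\Big(\frac{2\chi d_Q}R\Big)^{1/4}. \tag{8}
$$

*Proof.* Let $\phi_z(t)$ be the part of $\psi_z(t)$ carried by the eigenstates with $p_k(z)\le1/R$. The function $f_\chi^{1/2}$ is a maximum of absolute overlaps with unit vectors, so it is subadditive and bounded by the norm. Hence

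$$
f_\chi(\psi_z)^{1/2}\le\|\psi_z-\phi_z\|+\|(1-\Pi)\psi_z\|+f_\chi(\Pi\phi_z)^{1/2}.
$$

At every time, the squares of the first two terms sum over $z$ to $\tau(R)$ and $D_Q$. This gives the first two terms of (8).

For the third we use the standard time average of the purity [12]. Let $\rho_k^A,\rho_k^B$ be the marginals of $\Pi|k\rangle\langle k|\Pi$. Let $\omega=\sum_kp_k(z)\Pi|k\rangle\langle k|\Pi$, where sums now run over the retained $k$. Non-degenerate gaps leave only two pairings of indices, so the Schmidt coefficients of $\Pi\phi_z$ obey

$$
\overline{\sum_\alpha\lambda_\alpha^4}=\sum_{k,l}p_kp_l\operatorname{tr}\rho_k^A\rho_l^A+\sum_{k\ne l}p_kp_l\operatorname{tr}\rho_k^B\rho_l^B\le\operatorname{tr}\omega_A^2+\operatorname{tr}\omega_B^2 .
$$

Since $\omega\le\Pi/R$ and $\operatorname{tr}\omega\le1$, each marginal has norm at most $d_Q/R$ and trace at most one. The right side is therefore at most $2d_Q/R$. The bound $f_\chi^2\le\chi\sum_\alpha\lambda_\alpha^4$ and Jensen's inequality complete the proof. ∎

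The central step is to control $\tau_I$ by the spectrum. For this, $H_0$ may be any Hermitian matrix of size $D\ge5$. Let $M>0$ be the mean number of levels of the generator in $I^+$, and put

$$
\Delta=W/M,\qquad \ell=\ln(3D),\qquad \nu=\min\{M,\ (\sigma/\Delta)^2/V\}.
$$

**Theorem 2.** *There is an absolute constant $C$ such that the following holds for $0<\varepsilon\le1$.*

*(i) If all $\sigma_z=\sigma$ and $I$ is $V$-rigid, the eigenstates of $H$ satisfy $\mathbb E\,\tau_I(R)\le C\varepsilon M$ for $R=\varepsilon^4\nu/(2V\ell)$.*

*(ii) If $I$ is $V$-rigid for every choice of $\sigma_z\le\sigma$, the eigenstates of $H_0$ satisfy $\tau_I(R)\le C\varepsilon M$ for $R=\varepsilon^5\nu/(2V\ell^3)$.*

Thus, once $\sigma\ge\Delta\sqrt{MV}$, typical eigenstates occupy at least $M/V$ basis states, up to logarithms. This is of order one for Poisson statistics and nearly $M$ for Wigner-Dyson statistics.

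*Proof.* We measure energies in units of $\Delta$, so that $W=M\le D$. Set $K=\ell M/(\varepsilon^2\nu)\ge\ell$, and

$$
\eta=V/\varepsilon^2\ \text{ in case (i)},\qquad \eta=V\ell^2/\varepsilon^3\ \text{ in case (ii)}.
$$

In both cases $\eta\ge1$ and $R=W/(2K\eta)$. If $\eta>W/5$, then $R<1$ and $\tau_I=0$, so we assume $\eta\le W/5$. Let $I'$ be the set of energies within $\eta$ of $I$. Its length is at most $3W$.

For $E\in I'$, define

$$
g_E=\frac1W\int_I\mathcal N(y)\,dy-\frac1{2\eta}\int_{E-\eta}^{E+\eta}\mathcal N(x)\,dx .
$$

This is an average of the differences in (4), so $\operatorname{Var}g_E\le V$. Let $P_E$ and $P_I$ be the spectral projectors of $H$ on $[E-\eta,E+\eta]$ and $I$, and write $\partial_z=\partial/\partial h_z$. The Hellmann-Feynman formula gives

$$
\partial_zg_E=(P_E)_{zz}/2\eta-(P_I)_{zz}/W .
$$

Levels at the end points are handled by smoothing the indicator functions and passing to the limit in the identities below.

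Let $Y_z(h)\ge0$ be bounded Lipschitz functions that vanish where $\sigma_z=0$, and put $\Phi=\sum_z(h_zY_z/\sigma_z^2-\partial_zY_z)$. Gaussian integration by parts [13] gives $\mathbb E\Phi=0$, $\mathbb E[g_E\Phi]=\mathbb E\sum_zY_z\partial_zg_E$, and

$$
\mathbb E\Phi^2=\mathbb E\sum_z\frac{Y_z^2}{\sigma_z^2}+\mathbb E\sum_{z,z'}\partial_zY_{z'}\,\partial_{z'}Y_z . \tag{9}
$$

As in the Cramér-Rao method for variance bounds [14], we apply the Cauchy-Schwarz inequality to $\mathbb E[(g_E-\mathbb Eg_E)\Phi]$. Since $(P_I)_{zz}\le1$,

$$
\frac1{2\eta}\,\mathbb E\sum_zY_z(P_E)_{zz}\le\frac1W\,\mathbb E\sum_zY_z+\big(V\,\mathbb E\Phi^2\big)^{1/2}. \tag{10}
$$

We need a field $Y$ that detects large eigenstate components but keeps (9) small. Define

$$
u(x)=\frac1{\min\{\sqrt{x^2+\eta^2},\,W\}},
$$

and let $u_1$ equal $u$ where $u>1/W$ and vanish elsewhere. With $G=H$ in case (i) and $G=H_0$ in case (ii), put

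$$
\Omega=u(G-E),\quad \Omega_1=u_1(G-E),\quad w_z=\Omega_{zz}-\frac1W\ge0,\quad T_E=\sum_zw_z .
$$

Only levels in $I^+$ contribute to $T_E$ and $\Omega_1$. Moreover $\int(u-1/W)\,dx\le2\operatorname{arsinh}(W/\eta)\le2\ell$ and $\int u_1^2\,dx\le\pi/\eta$. Therefore

$$
\int_{I'}\mathbb E\,T_E\,dE\le2\ell M,\qquad\int_{I'}\mathbb E\operatorname{tr}\Omega_1^2\,dE\le\frac{\pi M}\eta . \tag{11}
$$

Since $\eta\le W/5$, we also have

$$
w_z\ge p_k(z)/2\eta\qquad\text{whenever }|E_k-E|\le\eta. \tag{12}
$$

In case (i) we choose $Y_z=\ln(1+Ww_z/K)$. Both $\sum_zY_z$ and $\sum_zY_z^2$ are at most $WT_E/K$. The derivatives are $\partial_{z'}Y_z=\Gamma_{zz'}/y_z$, where $\Gamma_{zz'}=\partial_{z'}w_z$ and $y_z=w_z+K/W\ge\Omega_{zz}$.

Almost surely no level lies at a kink of $u$, and the Daleckii-Krein formula [15] gives

$$
\Gamma_{zz'}=\sum_{k,l}u^{[1]}_{kl}\,\langle z|k\rangle\langle k|z'\rangle\langle z'|l\rangle\langle l|z\rangle .
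$$

Here $u^{[1]}_{kl}$ is the divided difference of $u$ at $x_k=E_k-E$ and $x_l=E_l-E$. The matrix $\Gamma$ is real and symmetric.

The function $1/u$ is 1-Lipschitz, so $|u^{[1]}_{kl}|\le u(x_k)u(x_l)$. The divided difference vanishes when both points lie where $u$ is constant. Hence

$$
|u^{[1]}_{kl}|\le u_1(x_k)u(x_l)+u(x_k)u_1(x_l).
$$

For a real vector $b$, with $\hat b=\sum_zb_z|z\rangle\langle z|$, it follows that

$$
|b^T\Gamma b|=\Big|\sum_{k,l}u^{[1]}_{kl}|\langle k|\hat b|l\rangle|^2\Big|\le2\operatorname{tr}(\Omega_1\hat b\,\Omega\hat b)=b^T\Xi b,
$$

where $\Xi_{zz'}=2\operatorname{Re}[(\Omega_1)_{z'z}\Omega_{zz'}]$. Thus $-\Xi\le\Gamma\le\Xi$, and this order survives multiplication by $\operatorname{diag}(y_z^{-1/2})$ on both sides.

For symmetric matrices, $-\Xi'\le\Gamma'\le\Xi'$ implies $\operatorname{tr}\Gamma'^2\le\operatorname{tr}\Xi'^2$, as one sees in an eigenbasis of $\Gamma'$. Positivity of $\Omega$ gives $|\Omega_{zz'}|^2\le y_zy_{z'}$. Consequently

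$$
\sum_{z,z'}\partial_zY_{z'}\,\partial_{z'}Y_z=\sum_{z,z'}\frac{\Gamma_{zz'}^2}{y_zy_{z'}}\le\sum_{z,z'}\frac{\Xi_{zz'}^2}{y_zy_{z'}}\le4\operatorname{tr}\Omega_1^2 . \tag{13}
$$

This estimate holds however localized the eigenstates are, and it uses no expansion in the noise.

We now integrate (10) over $E\in I'$. Each level in $I$ lies within $\eta$ of $E$ on a set of length $2\eta$, and there (12) gives $Y_z\ge\ln(1+Rp_k(z))$. On the right we use (9), (11), (13) and the Cauchy-Schwarz inequality in $E$. The result is

$$
\mathbb E\sum_{k:\,E_k\in I}\sum_zp_k(z)\ln\big(1+Rp_k(z)\big)\le M\left[\frac{2\ell}K+\Big(\frac{6\ell VM}{K\sigma^2}+\frac{12\pi V}\eta\Big)^{1/2}\right]\le9\varepsilon M .
$$

The left side is at least $(\ln2)\,\mathbb E\,\tau_I(R)$, which proves (i).

In case (ii), $\Omega$ is not random, and for each $E$ we adapt the noise to it. Let $\kappa=\varepsilon/\ell$ and $Z=\{z:w_z>K/W\}$. Choose $\sigma_z^2=\kappa\eta/\Omega_{zz}$ on $Z$, and $\sigma_z=0$ elsewhere. This choice is admissible because $\sigma_z^2\le\kappa\eta W/K=V\nu\le\sigma^2$.

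Take $Y$ to be the indicator of $Z$, and let $1_Z$ be the corresponding projector. We have $|Z|\le WT_E/K$, and $\Omega_{zz}\le2w_z$ on $Z$. Equations (9) and (10) then give

$$
\frac1{2\eta}\,\mathbb E\operatorname{tr}(1_ZP_E)\le\frac{T_E}K+\Big(\frac{2VT_E}{\kappa\eta}\Big)^{1/2}. \tag{14}
$$

It remains to pass from $P_E$ to the eigenstates of $H_0$. Put $X=\Omega^{1/2}h\,\Omega^{1/2}$. This is a Gaussian series with coefficients $X_z=\sigma_z\Omega^{1/2}|z\rangle\langle z|\Omega^{1/2}$, and

$$
\Big\|\sum_zX_z^2\Big\|\le\frac1\eta\max_z\sigma_z^2\Omega_{zz}\le\kappa .
$$

For any Hermitian Gaussian series with this variance bound, Tropp's inequality [16] states that

$$
\Pr(\|X\|\ge s)\le2De^{-s^2/2\kappa}. \tag{15}
$$

Integrating the tail gives $\mathbb E\|X\|^2\le4\kappa\ell$.

Let $|k\rangle$ be an eigenstate of $H_0$ with $|E_k-E|\le\eta/2$, and put $\zeta=E+i\eta$. Since $(H-E_k)|k\rangle=h|k\rangle$, and $|x-\zeta|\le3|x-E_k|$ for $|x-E|>\eta$,

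$$
\|(1-P_E)|k\rangle\|\le3\,\|(H-\zeta)^{-1}h|k\rangle\| .
$$

The operator $\Theta=\Omega(H_0-\zeta)$ satisfies $\|\Theta^{-1}\|\le1$, and

$$
(H-\zeta)^{-1}h=\Omega^{1/2}(\Theta+X)^{-1}X\,\Omega^{-1/2}.
$$

We have $\|\Omega^{1/2}\|\le\eta^{-1/2}$ and $\|\Omega^{-1/2}|k\rangle\|\le1.06\,\eta^{1/2}$. For $\|X\|\le1/2$ this yields $\|(1-P_E)|k\rangle\|\le7\|X\|$, and for $\|X\|>1/2$ the same bound is trivial. Hence $\mathbb E\|(1-P_E)|k\rangle\|^2\le196\,\varepsilon$.

Now sum the inequality $\|1_Z|k\rangle\|^2\le2\|1_ZP_E|k\rangle\|^2+2\|(1-P_E)|k\rangle\|^2$ over these $k$. If $r_E$ is their number, we obtain

$$
\sum_{k:\,|E_k-E|\le\eta/2}\ \sum_{z\in Z}p_k(z)\le2\,\mathbb E\operatorname{tr}(1_ZP_E)+392\,\varepsilon\,r_E .
$$

By (12), $p_k(z)>1/R$ implies $z\in Z$. We integrate over $I'$, divide by $\eta$, and use (11), (14) and $\int_{I'} r_E\,dE\le\eta M$. This gives

$$
\tau_I(R)\le M\left[\frac{8\ell}K+4\Big(\frac{12V\ell}{\kappa\eta}\Big)^{1/2}+392\,\varepsilon\right]\le414\,\varepsilon M,
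$$

which proves (ii). ∎

*Proof of Theorem 1.* In case (i) the gaps are almost surely non-degenerate, by the polynomial argument used in Ref. [4]. The product of all nontrivial combinations $E_k+E_l-E_{k'}-E_{l'}$ is symmetric in the levels, hence a polynomial in the $h_z$. It is nonzero at $h_z=c\,3^z$, with $z=1,\dots,D$ and $c$ large, so its zeros have measure zero.

We have $\|H_0\|=O(m^2)$, and $\|h\|\le1$ with probability tending to one. The windows with $M<DW/m^3$ therefore hold $o(D)$ levels in total, and we discard them. In the remaining rigid windows, $M\ge D^{1-o(1)}$ and $\sigma/\Delta\ge D^{1/2}/m^3$, so that $\nu\ge D^{1-\gamma-o(1)}$. The values of $M$ sum to at most $6D$. Theorem 2 with $\varepsilon=1/m$ now gives

$$
\mathbb E\,\tau(R)=o(D)\qquad\text{for some }R\ge D^{1-2\gamma-o(1)} .
$$

For $q\le n$ bosons on $r\le m$ sites, the logarithm of the dimension is $r\,s(q/r)+O(\ln m)$, where $s(x)=(1+x)\ln(1+x)-x\ln x$. Since $s$ is strictly concave, the sectors with $|q-an|>\theta m$ form an exponentially small fraction of Hilbert space for each fixed $\theta>0$. Take $Q=\{q:|q-an|\le\theta m\}$, and let $\theta\to0$ slowly enough. Then

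$$
D_Q=o(D),\qquad d_Q=D^{1-a+o(1)},\qquad\sum_{q\in Q}\dim\mathcal A_q=D^{a+o(1)} .
$$

For $\chi\le D^{a-2\gamma-\delta}$, all three terms in (8) vanish in the mean. Since $f_\chi\le f_\chi^{1/2}$, this proves the first limit in (5).

For $\chi\ge D^{a+\delta}$ and large $m$, the vector $\Pi\psi_z(t)$ has Schmidt rank at most $\chi$. Thus $f_\chi\ge\|\Pi\psi_z(t)\|^2$, whose average over $z$ is $1-D_Q/D$. This proves the second limit. ∎

The noise cannot be omitted from the hypothesis. On a chain of $m$ qubits, give each site $j>r$ the term $2^{j-1-m}\hat n_j$. Give the first $r$ sites a diagonal term with eigenvalues $2^{r-m}\theta_i/2\pi$, where the $\theta_i\in[0,2\pi)$ are the eigenphases of a matrix of size $2^r$ from the circular orthogonal ensemble. The spectrum is a periodic repetition of these phases. Its local statistics becomes Wigner-Dyson as $r\to\infty$ with $m-r\to\infty$, however slowly $r$ grows. Yet every Fock state is stationary.

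Nor can the dependence on $\sigma$ in Theorem 2 be improved by more than logarithms when $V$ is polylogarithmic, because the theorem has a converse.

**Proposition.** *Suppose that the eigenstates of $H_0$ in $I^+$ satisfy $p_k(z)\le1/R$, with $R\le M$. Suppose also that no closed interval of length $\Lambda\Delta$ in $I^+$ contains more than $\Lambda$ levels of $H_0$, where $1\le\Lambda\le M$. If all $\sigma_z^2\le R\Delta^2/(120\ell^2)$, then $\operatorname{Var}[\mathcal N(x)-\mathcal N(y)]\le8\Lambda^2$ for $x,y\in I$.*

*Proof.* Set $\Delta=1$ and $\eta=\Lambda$, and use $\Omega$ and $X$ as in case (ii), with $E\in I$. Grouping the levels into intervals of length $\eta$ gives

$$
T_E\le2\sum_{0\le j\le M}(1+j^2)^{-1/2}\le4\ell ,
$$

so that $\Omega_{zz}\le5\ell/R$. Equation (15) applies with $\kappa=1/(24\ell)$. Outside an event of probability at most $D^{-2}$ we have $\|X\|\le1/2$, and then

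$$
\pm h\le\tfrac12\sqrt{(H_0-E)^2+\eta^2}.
$$

The min-max principle gives $\mathcal N_0(E-\eta)\le\mathcal N(E)\le\mathcal N_0(E+\eta)$, where $\mathcal N_0$ counts the levels of $H_0$. Hence $\mathbb E[\mathcal N(E)-\mathcal N_0(E)]^2\le\Lambda^2+1$, and the claim follows. ∎

If $\Lambda$ is polylogarithmic and the level density is roughly uniform, Theorem 2(ii), applied to the middle fifth of $I$, recovers $R$ up to a power of $\ln D$. The bulk of a Gaussian orthogonal matrix meets the assumptions of the Proposition with high probability, with $\Lambda$ and $D/R$ polylogarithmic [17]. The stability we require is therefore one that random matrices do possess.

Apart from the bound on $\|H_0\|$ and the counting of dimensions, nothing above is specific to Eq. (1). For a spin chain without a conservation law one takes $\Pi=1$. If $V$ and $1/W$ are polynomial in $m$, the same proof places the required bond dimension within a polynomial factor of the full dimension of $A$.

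Two limitations remain. First, rigidity is a hypothesis, and we have not derived it for Eq. (1). It concerns the number variance of the static open chain, whereas Ref. [3] examined level spacings of a Floquet operator on a ring. Second, our bounds hold at typical late times and give no rate, so they do not explain the behaviour seen in Ref. [3] after a few Bloch periods.

Regular spectra can also produce a volume law [4], so exponential cost alone is no signature of chaos. What stable rigidity enforces is the maximal exponent, together with the model-independent form (6) of the Schmidt distribution. This establishes, on the exponential scale and for rigid spectra, the universality conjectured in Ref. [3]. Whether level statistics also fixes the finer shape of that distribution is open.

---

[1] G. Vidal, Phys. Rev. Lett. **91**, 147902 (2003); A. J. Daley, C. Kollath, U. Schollwöck and G. Vidal, J. Stat. Mech. P04005 (2004); S. R. White and A. E. Feiguin, Phys. Rev. Lett. **93**, 076401 (2004).

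[2] T. Prosen and M. Žnidarič, Phys. Rev. E **75**, 015202(R) (2007).

[3] H. Venzl, A. J. Daley, F. Mintert and A. Buchleitner, arXiv:0808.3911.

[4] Y. Huang, arXiv:2104.02053.

[5] W. Lee, S. Pilatowsky-Cameo and S. Choi, arXiv:2609.26885.

[6] A. Vikram, arXiv:2507.08067; see also A. Vikram and V. Galitski, arXiv:2205.05704.

[7] J. T. Edwards and D. J. Thouless, J. Phys. C **5**, 807 (1972).

[8] J. T. Chalker, I. V. Lerner and R. A. Smith, Phys. Rev. Lett. **77**, 554 (1996).

[9] E. Bogomolny and O. Giraud, Phys. Rev. Lett. **106**, 044101 (2011).

[10] L. Pausch, E. G. Carnio, A. Rodríguez and A. Buchleitner, arXiv:2009.05295; P. Martín Clavero and A. Rodríguez, arXiv:2504.01462.

[11] F. J. Dyson and M. L. Mehta, J. Math. Phys. **4**, 701 (1963).

[12] N. Linden, S. Popescu, A. J. Short and A. Winter, Phys. Rev. E **79**, 061103 (2009); Y. Nakata, P. S. Turner and M. Murao, Phys. Rev. A **86**, 012301 (2012).

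[13] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed. (Springer, 2006), Sec. 1.3.

[14] T. Cacoullos, Ann. Probab. **10**, 799 (1982).

[15] R. Bhatia, *Matrix Analysis* (Springer, 1997), Sec. V.3.

[16] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012), Theorem 4.1.

[17] L. Erdős, H.-T. Yau and J. Yin, Adv. Math. **229**, 1435 (2012).
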